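% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title A leading term formula and the involution based left ideal\endtitle
\endtopmatter
\document

\define\fH{\frak H}
\define\hfH{\hat{\frak H}}
\define\II{\bold I}
\define\QQ{\bold Q}
\define\ZZ{\bold Z}

\head Introduction\endhead
\subhead 0.1\endsubhead
Fix a Coxeter system $(W,S)$ with length function $l$, and an automorphism $w\mapsto w^*$ of $W$ which
preserves $S$ and whose square is the identity. Put $\II_*=\{w\in W;w^*=w^{-1}\}$. For $s\in S$, the
notation $sw>w$ means $l(sw)>l(w)$; we use $sw<w$, $ws>w$, $ws<w$ similarly.

Denote by $\fH$ the Hecke algebra of $W$ over the field $\QQ(u)$ of rational functions. It has a basis
$\{T_x;x\in W\}$, with $T_xT_y=T_{xy}$ whenever $l(xy)=l(x)+l(y)$, and $T_s^2=(u^2-1)T_s+u^2$ for $s\in S$.
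It acts by left multiplication on the space $\hfH$ of formal sums $\sum_{x\in W}c_xT_x$, where $c_x\in\QQ(u)$
and infinitely many $c_x$ may be nonzero. The {\it involution module} of Lusztig and Vogan (\cite{LV1},
\cite{L1, Theorem 0.1}) is the $\fH$-module $M$ with $\QQ(u)$-basis $\{a_w;w\in\II_*\}$ on which $T_s$
($s\in S$) acts as follows:

(i) $T_sa_w=ua_w+(u+1)a_{sw}$ if $sw=ws^*$, $sw>w$;

(ii) $T_sa_w=(u^2-u-1)a_w+(u^2-u)a_{sw}$ if $sw=ws^*$, $sw<w$;

(iii) $T_sa_w=a_{sws^*}$ if $sw\ne ws^*$, $sw>w$;

(iv) $T_sa_w=(u^2-1)a_w+u^2a_{sws^*}$ if $sw\ne ws^*$, $sw<w$.

\noindent Consider the element
$$X=\sum_{x\in W;x^*=x}u^{-l(x)}T_x$$
of $\hfH$. The purpose of this paper is to give a short proof of the following theorem of Lusztig
\cite{L4, 0.2}.

\proclaim{Theorem 0.2} (a) Exactly one homomorphism of $\fH$-modules $\mu:M\to\hfH$ takes $a_1$ to $X$. It is
injective, and its image is $\fH X$.

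(b) For $z\in\II_*$ write $\mu(a_z)=\sum_{x\in W}N^x_zT_x$. All $N^x_z$ lie in $\ZZ[u^{-1}]$. Let
$n^x_z\in\ZZ$ be the value of $N^x_z$ at $u^{-1}=0$.

(c) There is exactly one map $\pi:W\to\II_*$ such that $n^x_z=\delta_{z,\pi(x)}$ for all $x\in W$,
$z\in\II_*$. This map is surjective and $\pi(1)=1$.
\endproclaim

\subhead 0.3\endsubhead
The theorem was conjectured in \cite{L2}. Hu and Zhang \cite{HZ} proved (a) for symmetric groups with $*=1$.
The general proof in \cite{L4} rests on the identity
$$\xi(T_xa_1)=\delta_{x,x^*}u^{l(x)}\qquad(x\in W),\tag a$$
where $\xi(m)$ denotes the coefficient of $a_1$ in $m\in M$. This identity is quoted there from
\cite{L3, 1.8}. Its proof in \cite{L3} compares $T_xa_1$ with $T_xT_{(x^*)^{-1}}$. It uses a positivity
property of the structure constants of $\fH$, a factorization of the elements fixed by $*$, and the
computations of \cite{L1} for the action of longest elements of dihedral subgroups. Given (a), the map $\mu$
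is constructed in \cite{L4} by matching two systems of eight recursions, with the help of the substitution
$u\mapsto-u^{-1}$ and of a sign function on $\II_*$.

We replace both steps. First we show that $T_xa_1$ has a leading term, which is a power of $u$ times
$a_{x(x^*)^{-1}}$ (Proposition 1.3). This statement is stronger than (a), and it passes directly from $x$ to
$sx$. Then we define $\mu$ by a formula:
$$\mu(m)=\sum_{x\in W}u^{-2l(x)}\xi(T_{x^{-1}}m)T_x.\tag b$$
Parts (b) and (c) of the theorem are read off from the matrix of $u^{-2}T_s$. Apart from the existence of the
module $M$, which the statement of the theorem presupposes, we use only the two textbook facts recalled in
1.1.

The polynomials $\xi(T_xa_z)$ were introduced in \cite{L3, 1.2}, and formula (b) is the usual way of mapping
a module into the dual of the algebra by means of a linear form. The model for Proposition 1.3 is the
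familiar fact that $T_{xy}$ occurs in $T_xT_y$ with coefficient a power of the parameter; the link between
$T_xa_1$ and such products is due to Lusztig \cite{L3, 1.7}. Comparisons between $wx^*$ and $x$, for
$w\in\II_*$, have been used for other purposes by Hamaker, Marberg and Pawlowski \cite{HMP} and by de Man
\cite{dM}. The operation $s\circ w$ in 1.7 is that of Richardson and Springer \cite{RS}; see also
\cite{LV2}, where $\pi$ is expressed by the Demazure product.

Section 1 contains the whole proof. In Section 2 we give an example and observe that the same proof yields the
theorem of Hu and Sun \cite{HS} on specializations of $u$.

\head 1. Proof of Theorem 0.2\endhead
\subhead 1.1\endsubhead
Let $w,y\in W$ and $s,t\in S$. We need two facts.

(a) {\it If $l(sw)=l(wt)$ and $l(swt)=l(w)$, then $sw=wt$.}

(b) {\it If $wt<w$ and $ty>y$, then $l(wty)<l(wy)$.}

\noindent The first is \cite{H, 7.2}. For the second, recall from \cite{H, 5.7} that if $g\in W$ and $\beta$
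is a positive root with reflection $s_\beta$, then $l(gs_\beta)<l(g)$ exactly when $g(\beta)$ is negative.
Let $\alpha_t$ be the simple root of $t$. Then $\beta=y^{-1}(\alpha_t)$ is positive,
$wy(\beta)=w(\alpha_t)$ is negative, and $wys_\beta=wty$. This gives (b). (Both facts concern finitely many
elements, so the rank of $W$ need not be finite.)

Now let $w\in\II_*$. Then $(sw)^*=(ws^*)^{-1}$, so $l(sw)=l(ws^*)$. By (a), we have $l(sws^*)=l(w)+2$ in case
0.1(iii) and $l(sws^*)=l(w)-2$ in case 0.1(iv). Put $s\ltimes w=sw$ if $sw=ws^*$, and $s\ltimes w=sws^*$
otherwise. The map $w\mapsto s\ltimes w$ is an involution of $\II_*$ which exchanges case (i) with (ii) and
case (iii) with (iv). It lowers the length of $w$ if $sw<w$ and raises it if $sw>w$.

\subhead 1.2\endsubhead
For $s\in S$, $w\in\II_*$, define $R_{s,w}\in M$ by
$$T_sa_w=u^{1+(l(w)-l(sws^*))/2}a_{sws^*}+R_{s,w}.\tag a$$
In the cases (i)--(iv) of 0.1 the exponent of $u$ is $1,1,0,2$ respectively, and $R_{s,w}$ is
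$$(u+1)a_{ws^*},\quad(u^2-2u-1)a_w+(u^2-u)a_{ws^*},\quad0,\quad(u^2-1)a_w.$$
All that we retain from this list is:

(b) {\it If $a_v$ occurs in $R_{s,w}$, then either $v=ws^*$, or $v=w$ and $ws^*<w$.}

For $x\in W$, let $M_x$ be the subspace of $M$ spanned by the $a_w$ ($w\in\II_*$) with $l(wx^*)<l(x)$.

\proclaim{Proposition 1.3} Let $x\in W$ and let $z=x(x^*)^{-1}$, an element of $\II_*$ of even length. Then
$$T_xa_1\in u^{l(x)-l(z)/2}a_z+M_x.$$
\endproclaim
This is clear for $x=1$. We assume it for $x$ and deduce it for $y=sx$, where $s\in S$, $sx>x$. Note that
$y^*=s^*x^*>x^*$. For $w\in\II_*$ we show:

(a) if $l(wx^*)\le l(x)$, then $R_{s,w}\in M_y$;

(b) if $l(wx^*)<l(x)$, then $a_{sws^*}\in M_y$.

\noindent Suppose that $a_v$ occurs in $R_{s,w}$; we use 1.2(b). If $v=ws^*$, then $vy^*=wx^*$. If $v=w$ and
$ws^*<w$, then $vy^*=ws^*x^*$, which is shorter than $wx^*$ by 1.1(b). In both cases
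$l(vy^*)\le l(wx^*)$. Since $l(x)<l(y)$, this gives (a). For (b), we have
$$l(sws^*y^*)=l(swx^*)\le l(wx^*)+1<l(x)+1=l(y).$$

From (a), (b) and 1.2(a) we get $T_sM_x\subset M_y$. Since $zx^*=x$, (a) also gives $R_{s,z}\in M_y$. Put
$z'=szs^*=y(y^*)^{-1}$. Applying $T_s$ to the formula for $x$, we find that, modulo $M_y$,
$$T_ya_1\equiv u^{l(x)-l(z)/2}T_sa_z\equiv u^{l(x)-l(z)/2}u^{1+(l(z)-l(z'))/2}a_{z'}
=u^{l(y)-l(z')/2}a_{z'}.$$
This completes the induction.

\proclaim{Corollary 1.4} For every $x\in W$ we have $\xi(T_xa_1)=\delta_{x,x^*}u^{l(x)}$.
\endproclaim
Since $l(x^*)=l(x)$, the form $\xi$ vanishes on $M_x$. Moreover, in 1.3 we have $z=1$ exactly when $x^*=x$.

\subhead 1.5\endsubhead
For $x\in W$, $m\in M$ we set
$$c_x(m)=u^{-2l(x)}\xi(T_{x^{-1}}m),\qquad\mu(m)=\sum_{x\in W}c_x(m)T_x\in\hfH.$$
By 1.4 we have $\mu(a_1)=X$. We show that $\mu$ is $\fH$-linear. Let $s\in S$ and let $x\in W$ satisfy
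$sx>x$. Then $T_{(sx)^{-1}}=T_{x^{-1}}T_s$, so
$$c_x(T_sm)=u^2c_{sx}(m).\tag a$$
Replacing $m$ by $T_sm$ in (a) and using $T_s^2=(u^2-1)T_s+u^2$, we obtain
$$c_{sx}(T_sm)=c_x(m)+(u^2-1)c_{sx}(m).\tag b$$
The right hand sides of (a) and (b) are the coefficients of $T_x$ and $T_{sx}$ in $T_s\mu(m)$. Hence
$\mu(T_sm)=T_s\mu(m)$, as required.

\subhead 1.6\endsubhead
Let $z\in\II_*$, $z\ne1$. Choose $s\in S$ with $sz<z$ and put $w=s\ltimes z$, so that $l(w)<l(z)$ and
$sw>w$. By 0.1(i),(iii), $a_z$ is either $(u+1)^{-1}(T_s-u)a_w$ or $T_sa_w$. By induction on $l(z)$ we get
$M=\fH a_1$. Hence $\mu$ is the only $\fH$-linear map taking $a_1$ to $X$, and $\mu(M)=\fH X$.

Suppose that $\ker\mu\ne0$. Choose $z$ of least length such that $a_z$ occurs in some $m\in\ker\mu$. Since
$\xi=c_1$ vanishes on $\ker\mu$, we have $z\ne1$. Take $s,w$ as above; then $a_w$ does not occur in $m$. Now
$a_w$ can occur in $T_sa_v$ only for $v\in\{w,z\}$, and its coefficient in $T_sa_z$ is $u^2-u$ or $u^2$. So
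$a_w$ occurs in $T_sm\in\ker\mu$, contrary to the choice of $z$. Thus $\mu$ is injective, and 0.2(a) is
proved.

\subhead 1.7\endsubhead
We have $N^x_z=c_x(a_z)$. Hence $N^1_z=\delta_{z,1}$ and, by 1.5(a),
$$N^{sx}_z=c_x(u^{-2}T_sa_z)\quad\text{if }sx>x.$$
By 0.1, the coefficients of $u^{-2}T_sa_z$ lie in $\ZZ[u^{-1}]$. So 0.2(b) follows by induction on $l(x)$.

At $u^{-1}=0$, the vector $u^{-2}T_sa_z$ becomes $0$ if $sz>z$, and $a_z+a_{s\ltimes z}$ if $sz<z$.
Therefore, when $sx>x$,
$$n^{sx}_z=0\ \text{ if }sz>z,\qquad n^{sx}_z=n^x_z+n^x_{s\ltimes z}\ \text{ if }sz<z.$$
For $w\in\II_*$, let $s\circ w$ be the longer of the two elements $w$, $s\ltimes w$; it is the one which is
shortened by left multiplication by $s$. The last formulas show that if $n^x_z=\delta_{z,w}$ for all $z$, then
$n^{sx}_z=\delta_{z,s\circ w}$ for all $z$. By induction on $l(x)$, a map $\pi$ with
$n^x_z=\delta_{z,\pi(x)}$ exists. It is clearly unique, and it satisfies
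$$\pi(1)=1,\qquad\pi(sx)=s\circ\pi(x)\ \text{ if }sx>x.\tag a$$

It remains to show that each $z\in\II_*$ lies in $\pi(W)$. We use induction on $l(z)$. We may assume that
$z\ne1$; take $s,w$ as in 1.6, and $x\in W$ with $\pi(x)=w$. If we had $sx<x$, then (a) would give
$w=s\circ\pi(sx)$, hence $sw<w$, which is false. So $sx>x$ and $\pi(sx)=s\circ w=z$. This proves 0.2(c), and
with it the theorem.

\head 2. Complements\endhead
\subhead 2.1\endsubhead
We illustrate 1.3 for $W$ of type $A_2$, with $S=\{s,t\}$ and $s^*=t$. For $x=s,ts,sts$ the element
$x(x^*)^{-1}$ is $st,st,1$ respectively. Writing the leading term first, we have

$T_sa_1=a_{st}$,

$T_{ts}a_1=ua_{st}+(u+1)a_{sts}$,

$T_{sts}a_1=u^3a_1+(u^3-u)(a_{st}+a_{ts})+(u+1)(u^2-u-1)a_{sts}$.

\subhead 2.2\endsubhead
The algebra $\fH$ and the module $M$ are defined over $\ZZ[u]$, so $u$ can be replaced by an element
$\lambda$ of any field $K$. The arguments of 1.2--1.6 then apply unchanged, provided that three scalars are
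nonzero. We need $\lambda\ne0$ to define $X$ and $\mu$, $\lambda\ne-1$ to see that $a_1$ generates $M$, and
$\lambda^2-\lambda\ne0$ to see that $\mu$ is injective. Thus:

(a) {\it Statement 0.2(a) remains true over $K$ with $u=\lambda$, for every $\lambda\in K-\{0,1,-1\}$.}

\noindent This was suggested, for Weyl groups and complex $\lambda$, in \cite{L4, 4.10}. It was proved in
\cite{HS}, starting from the results of \cite{L4}.

\Refs\widestnumber\key{HMP}
\ref\key dM\by R. de Man\paper Length-generating functions for twisted involutions of Coxeter groups
\jour arXiv:2609.08000\endref
\ref\key HMP\by Z. Hamaker, E. Marberg and B. Pawlowski\paper Involution words II: braid relations and atomic
structures\jour J. Algebraic Combin.\vol45\yr2017\pages701--743\endref
\ref\key HS\by J. Hu and Y. Sun\paper Integral $u$-deformed involution modules\jour arXiv:1812.04231\endref
\ref\key HZ\by J. Hu and J. Zhang\paper On involutions in symmetric groups and a conjecture of Lusztig
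\jour Adv. Math.\vol287\yr2016\pages1--30\endref
\ref\key H\by J. E. Humphreys\book Reflection groups and Coxeter groups\publ Cambridge Univ. Press\yr1990
\endref
\ref\key L1\by G. Lusztig\paper A bar operator for involutions in a Coxeter group
\jour Bull. Inst. Math. Acad. Sinica (N.S.)\vol7\yr2012\pages355--404\endref
\ref\key L2\by G. Lusztig\paper Asymptotic Hecke algebras and involutions\jour arXiv:1204.0276\endref
\ref\key L3\by G. Lusztig\paper Some power series involving involutions in Coxeter groups
\jour arXiv:1411.3233\endref
\ref\key L4\by G. Lusztig\paper An involution based left ideal in the Hecke algebra
\jour Represent. Theory\vol20\yr2016\pages172--186\finalinfo arXiv:1507.02263\endref
\ref\key LV1\by G. Lusztig and D. A. Vogan, Jr.\paper Hecke algebras and involutions in Weyl groups
\jour Bull. Inst. Math. Acad. Sinica (N.S.)\vol7\yr2012\pages323--354\endref
\ref\key LV2\by G. Lusztig and D. A. Vogan, Jr.\paper Involutions in Weyl groups and nil-Hecke algebras
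\jour Bull. Inst. Math. Acad. Sinica (N.S.)\vol17\yr2022\pages377--382\endref
\ref\key RS\by R. W. Richardson and T. A. Springer\paper The Bruhat order on symmetric varieties
\jour Geom. Dedicata\vol35\yr1990\pages389--436\endref
\endRefs
\enddocument
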